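\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{nta}[equation]{Notation}
\newtheorem{cns}[equation]{Construction}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tsr}{\otimes}
\newcommand{\wtl}{\widetilde}
\newcommand{\define}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Bim}{Bim}
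\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Quantum symmetries of division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a finite tensor category acts on a division ring exactly when its Frobenius--Perron dimensions are integers, and that all such categories embed fully faithfully in the bimodules over one free skew field. For division algebras of finite dimension over their centers, we prove in characteristic zero that a semisimple Hopf algebra admits an inner faithful action exactly when it is group-theoretical. This answers a question of Cuadra and Etingof in the negative, with a counterexample of dimension $36$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Every finite group acts faithfully on some field. Hopf algebras and tensor categories provide a wider notion of finite symmetry, and one would like to know which of these symmetries occur for fields and skew fields. For operator algebras the corresponding question has a universal answer: Popa and Shlyakhtenko \cite{PS} realized every standard invariant of a subfactor on the free group factor of infinite rank. Actions of finite tensor categories on path algebras were studied by Etingof, Kinser and Walton \cite{EKW}.

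Division rings are more restrictive. Etingof and Walton \cite{EW} proved that, over an algebraically closed field of characteristic zero, a semisimple Hopf action on a commutative domain factors through a group. The same holds for Weyl algebras \cite{CEW}. This leads to the question raised by Cuadra and Etingof \cite{CE}: \emph{does every finite-dimensional Hopf algebra act inner faithfully on a division algebra that is finite-dimensional over its center?} They constructed such actions for duals of group algebras and for certain twisted group algebras. Etingof and Negron \cite{EN} did so for many pointed Hopf algebras, including small quantum groups. We are not aware of an earlier obstruction that applies to division algebras of all degrees.

We treat arbitrary division rings first. Dimension counting shows that a finite tensor category can act on one only if its Frobenius--Perron dimensions are integers. We prove that this is the only obstruction, in every characteristic and without semisimplicity. In fact, each such category is a full tensor subcategory of the bimodules over the free field of countable rank, and it is closed under sub-bimodules (Theorem~\ref{THM.free}). The difficulty is that the associativity constraint may admit no trivialization over the ground field. We pass to a noncommutative space of frames, where it has a tautological one. This extends the device by which Eilenberg and Mac~Lane \cite{EM} realized group $3$-cocycles on free groups.

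Finiteness over the center changes the answer. We prove that, in characteristic zero, a semisimple Hopf algebra acts inner faithfully on such a division algebra if and only if it is group-theoretical (Theorem~\ref{THM.central}). Nikshych's Hopf algebras of dimension $4p^2$ \cite{Ni} therefore answer the question of Cuadra and Etingof in the negative. They do not act inner faithfully on any domain satisfying a polynomial identity. We do not determine which nonsemisimple Hopf algebras admit such actions.

Section~\ref{SEC.prelim} recalls tensor categories and the free field, and records the facts about module algebras that we need. Section~\ref{SEC.free} constructs the universal frame and proves the embedding theorem. Section~\ref{SEC.central}, which is independent of Section~\ref{SEC.free}, proves the obstruction for centrally finite division algebras and then constructs an action whenever the obstruction vanishes.

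\section{Preliminaries}\label{SEC.prelim}

Here we fix conventions for tensor categories (Section~\ref{SEC.tensor}), the free field (Section~\ref{SEC.field}), and module algebras (Section~\ref{SEC.modalg}). Throughout, $k$ is an algebraically closed field. Algebras, bimodules and unadorned tensor products are over $k$.

\subsection{Review of finite tensor categories}\label{SEC.tensor}

We follow \cite{EGNO}. A finite tensor category $\cC$ is rigid, has a simple unit $\one$, and is equivalent as an abelian category to the finite-dimensional modules over a finite-dimensional algebra. We take $\cC$ to be strict and often write $XY$ for $X\tsr Y$. The Frobenius--Perron dimension $d$ is the unique character of the Grothendieck ring that is nonnegative on objects. It is positive on nonzero objects \cite[Section~3.3]{EGNO}. We call $\cC$ \define{integral} if $d$ takes integer values.

\begin{dfn}
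An \define{action} of $\cC$ on an algebra $R$ is an exact $k$-linear monoidal functor $X\mapsto M_X$ from $\cC$ to the category $\Bim(R)$ of $R$-bimodules.
\end{dfn}

\begin{prp}[Etingof and Ostrik {\cite[Proposition~2.6]{EO}}]\label{PRP.quasi}
An integral finite tensor category is the representation category of a finite-dimensional quasi-Hopf algebra $\Lambda$.
\end{prp}

We use this in the following form. The forgetful functor $F$ has $\End(F)=\Lambda$, $F\one=k$ and $\dim FX=d(X)$. There are natural isomorphisms
\[
J_{X,Y}:FX\tsr FY\longrightarrow F(XY)
\]
that are identities when $X$ or $Y$ is $\one$. They need not be associative.

\subsection{Review of the free field}\label{SEC.field}

The \define{inner rank} of a matrix is the least $r$ for which it factors through a free module of rank $r$. An $n\times n$ matrix is \define{full} if its inner rank is $n$.

\begin{prp}[Cohn {\cite[Chapter~7]{Co}}; see also {\cite[Chapter~4]{Sc}}]\label{PRP.Cohn}
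Let $P$ be a free algebra.
\begin{enumerate}
\item The universal localization of $P$ at all full matrices is a division ring $\D$, the \define{free field}. The rank over $\D$ of a matrix over $P$ is its inner rank.
\item (Cramer's rule.) Let $f$ be a matrix over a universal localization $R$ of $P$. There are an identity matrix $I$ and invertible matrices $u,v$ over $R$ such that $u(f\oplus I)v$ is the image of a matrix over $P$.
\end{enumerate}
\end{prp}

A derivation from $P$ to a $\D$-bimodule $N$ extends uniquely to $\D$. Indeed, it is a homomorphism from $P$ to the square-zero extension $\D\oplus N$, and this homomorphism inverts full matrices. In particular, each free generator $y$ has a partial derivative
\begin{equation}\label{EQ.partial}
\partial_y:\D\longrightarrow\D\tsr\D,\qquad \partial_y(y)=1\tsr1,
\end{equation}
which vanishes on the division subring generated by the other variables.

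\subsection{Semisimple module algebras}\label{SEC.modalg}

\begin{nta}\label{NTA.H}
In this subsection and in Section~\ref{SEC.central}, $k$ has characteristic zero and $H$ is a semisimple Hopf algebra. Its antipode satisfies $S^2=\mathrm{id}$ \cite{LR}. A \define{semisimple module algebra} is a finite-dimensional $H$-module algebra $A$ that is semisimple as an algebra. It is \define{connected} if $A^H=k$. Modules and bimodules over $A$ are understood to be objects of $\Rep H$, and their morphisms are $H$-linear. We write $\Aut_H(A)$ for the group of $H$-linear algebra automorphisms.
\end{nta}

The trace argument in the next lemma goes back to Linchenko \cite{Li}.

\begin{lem}\label{LEM.separable}
Let $A$ be a semisimple module algebra.
\begin{enumerate}
\item There is an $H$-invariant element $\sum u_i\tsr v_i\in A\tsr A$ with $\sum u_iv_i=1$ and $\sum au_i\tsr v_i=\sum u_i\tsr v_ia$ for all $a$.
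\item The categories of left modules, right modules and bimodules over $A$ are semisimple, and so is the algebra $A^H$.
\item If $A$ is connected, it is simple as a left module and as a right module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_a$ denote left multiplication. Since $S^2=\mathrm{id}$,
\[
\tr L_{h\cdot a}=\tr\big(h_{(1)}L_aS(h_{(2)})\big)
=\tr\big(S(h_{(2)})h_{(1)}L_a\big)=\varepsilon(h)\tr L_a .
\]
Thus the nondegenerate form $(a,b)\mapsto\tr L_{ab}$ is $H$-invariant, and so is its copairing. On a block $M_n(k)$ the copairing is $\frac1n\sum e_{ij}\tsr e_{ji}$, which proves (1). By (1), every module or bimodule is a retract of a free one, and hence is projective. Parts (2) and (3) follow because the endomorphism algebra of the regular module is $A^H$ or its opposite.
\end{proof}

The following is a standard rigidity statement (compare \cite{ENO}).

\begin{lem}\label{LEM.rigid}
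Let $\Omega\supset k$ be algebraically closed. Every semisimple module algebra over $H\tsr\Omega$ is isomorphic to $A\tsr\Omega$ for a semisimple module algebra $A$ over $H$.
\end{lem}

\begin{proof}
The underlying representation has the form $X\tsr\Omega$. Let $\mathcal X$ be the affine $k$-scheme of $H$-linear associative multiplications on $X$. A tangent vector at the given $\Omega$-point is an $H$-linear Hochschild $2$-cocycle $f$. With the element of Lemma~\ref{LEM.separable}(1), the map $g(a)=\sum u_if(v_i,a)$ is $H$-linear and satisfies
\[
f(a,b)=ag(b)-g(ab)+g(a)b.
\]
So the orbit of our point under $H$-linear changes of basis has the full tangent space, and is open in $\mathcal X_\Omega$. It contains a $k$-point because $k$-points are Zariski dense.
\end{proof}

\begin{dfn}[\cite{ENO}]
The Hopf algebra $H$ is \define{group-theoretical} if $\Rep H$ is Morita equivalent to a fusion category whose simple objects are all invertible.
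\end{dfn}

\begin{rmk}\label{RMK.gt}
Equivalently, there is a connected semisimple module algebra $C$ such that every simple $C$-bimodule is invertible. To obtain $C$, take the internal endomorphism algebra of a simple object in the module category giving the Morita equivalence \cite{Os}. Its bimodule category is semisimple, so its multiplication splits as a bimodule map and $C$ is a semisimple algebra.
\end{rmk}

An action of $H$ is \define{inner faithful} if it factors through no proper Hopf quotient. For a finite-dimensional module algebra $A$, this means that every simple $H$-module occurs in a tensor power of $A$.

\section{Tensor categories acting on the free field}\label{SEC.free}

In this section $k$ has any characteristic, $\cC$ is an integral finite tensor category, and $\Lambda,F,J$ are as in Proposition~\ref{PRP.quasi}. We first make $\cC$ act on a localization of a free algebra. A rank computation then extends the action to the free field.

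\subsection{The universal frame}

\begin{dfn}
A \define{frame} over an algebra $R$ consists of natural right $R$-linear maps
\[
t_{X,Y}:FX\tsr FY\tsr R\longrightarrow F(XY)\tsr R,\qquad
y^{(i)}_X:FX\tsr R\longrightarrow FX\tsr R\quad(i\geq1),
\]
such that $t_{X,Y}$ is invertible, and is the identity when $X$ or $Y$ is $\one$.
\end{dfn}

The maps $t$ will be the monoidal structure. The maps $y^{(i)}$ are included to make the resulting functor full.

\begin{cns}
Choose a basis $h_0=1,h_1,\dots,h_n$ of $\Lambda$ in which $h_1,\dots,h_n$ span the kernel of the counit. A frame has a unique expression
\[
t=J\circ T,\qquad T=1+\sum_{a,b\geq1}h_a\tsr h_b\tsr x_{ab},\qquad
y^{(i)}=\sum_{c\geq0}h_c\tsr y_{ic},
\]
subject only to the invertibility of $T$. Let $P$ be the free algebra on the $x_{ab}$ and $y_{ic}$, and let $\D$ be its free field, which has countably infinite rank. In the regular representation of $\Lambda\tsr\Lambda$, the element $T$ is a square matrix over $P$. From now on $R$ denotes the universal localization of $P$ at this matrix, so that $R$ carries the universal frame. The matrix has constant term the identity and is therefore full. This gives a homomorphism $R\to\D$.

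For an object $Z$, define
\begin{equation}\label{EQ.shift}
t^Z_{X,Y}=t_{XY,Z}^{-1}\,t_{X,YZ}\,t_{Y,Z},\qquad
y^Z_X=t_{X,Z}^{-1}\,y_{XZ}\,t_{X,Z}.
\end{equation}
Here and below we omit the index $i$ and identity factors on the left. These are maps on $FX\tsr FY\tsr FZ\tsr R$ and $FX\tsr FZ\tsr R$, respectively, and they form a frame over $\End(FZ)\tsr R$. Universality gives a homomorphism
\[
\sigma_Z:R\longrightarrow\End(FZ)\tsr R,\qquad
\sigma_Z(t_{X,Y})=t^Z_{X,Y},\quad \sigma_Z(y_X)=y^Z_X,
\]
where homomorphisms are applied to matrices entrywise. Let $M_Z$ be the right module $FZ\tsr R$ with the left action $\sigma_Z$.
\end{cns}

\begin{lem}\label{LEM.action}
The bimodules $M_Z$ and the maps $t_{Z,W}$ define an action of $\cC$ on $R$.
\end{lem}

\begin{proof}
We have $M_\one=R$. Left linearity of a map can be checked on the entries of $t$ and $y$. Since \eqref{EQ.shift} is natural in $Z$, it follows that $Z\mapsto M_Z$ is a functor to bimodules. It is exact because $F$ is.

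The left action on $M_Z\tsr_RM_W=FZ\tsr FW\tsr R$ is $\sigma_W\sigma_Z$. By \eqref{EQ.shift},
\begin{align*}
\sigma_W\sigma_Z(t_{X,Y})
&=(t^W_{XY,Z})^{-1}\,t^W_{X,YZ}\,t^W_{Y,Z}\\
&=\big(t_{Z,W}^{-1}t_{XY,ZW}^{-1}t_{XYZ,W}\big)
\big(t_{XYZ,W}^{-1}t_{X,YZW}t_{YZ,W}\big)
\big(t_{YZ,W}^{-1}t_{Y,ZW}t_{Z,W}\big)\\
&=t_{Z,W}^{-1}\,t^{ZW}_{X,Y}\,t_{Z,W}.
\end{align*}
Likewise,
\[
\sigma_W\sigma_Z(y_X)=(t^W_{X,Z})^{-1}y^W_{XZ}\,t^W_{X,Z}
=t_{Z,W}^{-1}t_{X,ZW}^{-1}\,y_{XZW}\,t_{X,ZW}t_{Z,W}
=t_{Z,W}^{-1}\,y_X^{ZW}\,t_{Z,W}.
\]
Hence $t_{Z,W}:M_Z\tsr_RM_W\to M_{ZW}$ is a bimodule isomorphism. Finally, $t_{X,Y}\tsr_RM_Z=t^Z_{X,Y}$, so the associativity axiom for a monoidal functor is the first equation in \eqref{EQ.shift}.
\end{proof}

\subsection{Invariance of the rank}

For a matrix $f$ over $R$, write $\rk f$ for the rank of its image over $\D$. The proof below chooses an extremal ratio, in the manner of Skryabin's freeness arguments \cite{Sk}.

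\begin{lem}\label{LEM.rank}
For every matrix $f$ over $R$ and every object $Z$, we have $\rk\sigma_Z(f)=d(Z)\rk f$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{EQ.upper}
\rk\sigma_Z(f)\leq d(Z)\rk f.
\end{equation}
By Cramer's rule we may assume that $f$ is a matrix over $P$. It then factors through $P^{\rk f}$, and applying $\sigma_Z$ to this factorization proves the claim.

Fix $f$ and put $r(Z)=\rk\sigma_Z(f)$. Lemma~\ref{LEM.action} and \eqref{EQ.upper} give $r(ZW)\leq d(W)r(Z)$. For an exact sequence $0\to Z'\to Z\to Z''\to0$, the matrix $\sigma_Z(f)$ is block triangular, so $r(Z)\geq r(Z')+r(Z'')$.

Among the finitely many simple objects choose $Z$ with $c=r(Z)/d(Z)$ minimal. Then $r(Y)\geq c\,d(Y)$ for every object $Y$. Apply this to the cokernel of the coevaluation $\one\hookrightarrow ZZ^*$. We obtain
\[
c\,d(ZZ^*)=d(Z^*)r(Z)\geq r(ZZ^*)\geq r(\one)+c\big(d(ZZ^*)-1\big).
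\]
Thus $c\geq r(\one)=\rk f$, which gives the reverse of \eqref{EQ.upper} for all objects.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{THM.free}
For a finite tensor category $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ acts on a division $k$-algebra.
\item $\cC$ is integral.
\item $\cC$ acts on the free field $\D$ of countably infinite rank by a fully faithful functor whose essential image is closed under sub-bimodules.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). Given (1), rigidity makes each $M_X$ finite-dimensional as a right vector space. Its right dimension is a nonnegative character of the Grothendieck ring, so it equals $d(X)$. This proves (2).

Assume (2). By Lemma~\ref{LEM.rank}, the homomorphism $P\to\End(FZ)\tsr\D$ induced by $\sigma_Z$ inverts full matrices. It therefore extends to $\D$ and makes $FZ\tsr\D$ a $\D$-bimodule, which we again call $M_Z$. An additive map of left $\D$-modules that commutes with $P$ commutes with the division ring generated by $P$, which is $\D$. Hence Lemma~\ref{LEM.action} gives an action on $\D$.

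Let $N\subset M_Z$ be a sub-bimodule. Write $N=\operatorname{im}\phi=\ker\psi$ for right linear maps
\[
\D^r\xrightarrow{\ \phi\ }FZ\tsr\D\xrightarrow{\ \psi\ }\D^s .
\]
Their entries involve finitely many variables, so we can choose $i$ such that no $y_{ic}$ is involved. By \eqref{EQ.shift}, the element $y^{(i)}_\one\in\D$ acts on $M_Z$ as $\sum_ch_c\tsr y_{ic}$. Since it preserves $N$,
\[
\sum_{c,u,v}\psi_{au}\,(h_c)_{uv}\,y_{ic}\,\phi_{vb}=0\qquad\text{for all }a,b.
\]
Applying the derivatives \eqref{EQ.partial} gives
\begin{equation}\label{EQ.separate}
\sum_{u,v}\psi_{au}\,h_{uv}\tsr\phi_{vb}=0\quad\text{in }\D\tsr\D,\qquad h\in\Lambda .
\end{equation}
Let $N_0\subset FZ$ be the span of the vectors obtained by applying $k$-linear functionals $\D\to k$ to the columns of $\phi$. Then $N\subset N_0\tsr\D$. Equation \eqref{EQ.separate} says that $\psi$ kills $\Lambda N_0$, so $\Lambda N_0\tsr\D\subset N$. Thus $N_0$ is a $\Lambda$-submodule and $N=N_0\tsr\D$. In other words, $N$ comes from a subobject of $Z$.

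The functor is faithful because $F$ is. The graph of a bimodule map $M_X\to M_Y$ comes from a subobject of $X\oplus Y$, and this subobject projects isomorphically to $X$. Hence the functor is full.
\end{proof}

\begin{rmk}\label{RMK.Hopf}
Suppose that $\Lambda$ is a Hopf algebra and $J$ is the usual associative tensor structure. If we fix $t=J$, then \eqref{EQ.shift} gives $t^Z=J$. The same proofs therefore work with the variables $y_{ic}$ alone, and they produce a coassociative algebra map $\D\to\Lambda\tsr\D$. The variables span copies of the regular comodule. On dualizing, we see that every finite-dimensional Hopf algebra acts faithfully on $\D$. So the obstruction in the next section depends on finiteness over the center.
\end{rmk}

\section{Hopf actions on centrally finite division algebras}\label{SEC.central}

We return to Notation~\ref{NTA.H}. A division algebra is \define{centrally finite} if it is finite-dimensional over its center. We shall see that an action on such an algebra is a twisted form of a semisimple module algebra, and we determine when a twisted form can be a division algebra with an inner faithful action.

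\subsection{Galois module algebras}

Let $C$ be a connected semisimple module algebra and put $\Gamma=\Aut_H(C)$. For $\gamma\in\Gamma$, let $C_\gamma$ be the invertible bimodule obtained from $C$ by twisting the right action by $\gamma$.

\begin{lem}\label{LEM.Galois}
The group $\Gamma$ is finite, and the following are equivalent.
\begin{enumerate}
\item $C^\Gamma=k$.
\item The map $C\tsr C\to\bigoplus_{\gamma\in\Gamma}C_\gamma$, $a\tsr b\mapsto(a\gamma(b))_\gamma$, is bijective.
\item $C\tsr C$ is a direct sum of invertible bimodules.
\end{enumerate}
\end{lem}

\begin{proof}
The left module $C$ is simple with endomorphism algebra $k$. So the bimodules $C_\gamma$ are simple and pairwise nonisomorphic. Each is a quotient of $C\tsr C$. Hence $|\Gamma|\leq\dim C$, and the map in (2) is onto.

Assume (1). The skew group algebra $C\rtimes\Gamma$ is semisimple, and its representation on $C$ has endomorphism algebra $C^\Gamma=k$. Thus $C\rtimes\Gamma\to\End_k(C)$ is onto, which gives $\dim C\leq|\Gamma|$ and proves (2). Conversely, assume (2). If $b\in C^\Gamma$, then $1\tsr b$ and $b\tsr1$ have the same image, so $b\in k$. Clearly (2) also implies (3).

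Assume (3), and let $N$ be an invertible summand of $C\tsr C$. Its multiplicity is $\dim N^H$, which is the dimension of the space of left module maps $C\to N$. Being invertible, $N$ is simple as a left module. So the multiplicity is one and $N\cong C$ as a left module. The right action is then given by an $H$-linear algebra endomorphism of $C$. This is an automorphism because $C$ has no nontrivial $H$-stable ideal. Hence $N$ is some $C_\gamma$, and (2) follows.
\end{proof}

\subsection{The obstruction}

\begin{prp}\label{PRP.ergodic}
Let $A$ be a semisimple module algebra on which $H$ acts inner faithfully, and let $\cG=\Aut_H(A)$. If $A^\cG=k$, then $H$ is group-theoretical.
\end{prp}

\begin{proof}
Since $A^\cG=k$, the group $\cG$ permutes the primitive central idempotents of $A^H$ transitively. It also contains conjugation by the units of $A^H$. It is therefore transitive on the primitive idempotents of $A^H$. Fix such an idempotent $e$ and put $C=eAe$. This is a connected semisimple module algebra. Let $\Gamma=\Aut_H(C)$.

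We claim that $C^\Gamma=k$. Let $\pi$ be the primitive central idempotent of $A^H$ with $\pi e=e$. Then $\pi A^H\cong M_m(k)$ and $\pi A\pi\cong M_m(k)\tsr C$, where $C$ is identified with the centralizer of $\pi A^H$ in $\pi A\pi$. The stabilizer $\cG_\pi$ acts on this centralizer through $\Gamma$. For $a\in C^\Gamma$, the element $\sum_{g\in\cG/\cG_\pi}g(a)$ is thus well defined and $\cG$-invariant, so it is a scalar. Multiplying by $\pi$ shows that $a$ is a scalar.

Let $\mathcal P$ be the class of finite direct sums of invertible $C$-bimodules. Lemma~\ref{LEM.Galois} gives $C\tsr C\in\mathcal P$. Consequently $\mathcal P$ is closed under the tensor product \emph{over $k$}, taken with the outer bimodule structure:
\begin{equation}\label{EQ.closed}
N\tsr N'=N\tsr_C(C\tsr C)\tsr_CN'.
\end{equation}

Write $1=\sum e_i$ with orthogonal primitive idempotents of $A^H$. Each $e_iAe_i$ is isomorphic to $C$ as a module algebra. If $e_iAe_j\neq0$, then semisimplicity of $A$ shows that $e_iAe_jAe_i$ is a nonzero $H$-stable ideal of $e_iAe_i$. It is all of $e_iAe_i$ by Lemma~\ref{LEM.separable}(3), and the same holds with $i$ and $j$ exchanged. Hence $e_iAe_j$ is an invertible bimodule. So the $H$-module $A=\bigoplus e_iAe_j$ underlies a member of $\mathcal P$.

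By inner faithfulness and \eqref{EQ.closed}, every $X\in\Rep H$ is an $H$-module summand of a member of $\mathcal P$. Another application of \eqref{EQ.closed} gives $C\tsr X\tsr C\in\mathcal P$. Every simple bimodule is a summand of such a free bimodule, and so is invertible. Remark~\ref{RMK.gt} completes the proof.
\end{proof}

To apply this to a division algebra, we need a large central field of invariants. Finiteness results of this kind are due to Etingof \cite{Et}. We include a short proof.

\begin{lem}\label{LEM.finite}
Let $H$ act on a centrally finite division algebra $D$ with center $Z$. There is a field $K$ with $k\subset K\subset Z\cap D^H$ and $[D:K]<\infty$.
\end{lem}

\begin{proof}
Let $\mathcal E\subset\End_k(Z)$ be the span of the maps $z\mapsto\varphi(h\cdot z)$, where $h\in H$ and $\varphi\in\Hom_Z(D,Z)$. It is a finite-dimensional left $Z$-vector space containing the multiplications by $Z$. Since $D$ is central simple over $Z$, we can write $\varphi(x)=\sum a_ixb_i$ with $a_i,b_i\in D$. Then
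\[
h'\cdot\varphi(h\cdot z)=\sum (h'_{(1)}\cdot a_i)(h'_{(2)}h\cdot z)(h'_{(3)}\cdot b_i),
\]
which shows that $\mathcal E$ is closed under composition. The Jacobson--Bourbaki theorem \cite[Section~8.2]{Ja} says that the elements of $Z$ commuting with such a ring $\mathcal E$ form a field $K$ with $[Z:K]=\dim_Z\mathcal E$. For $c\in K$ and all $\varphi$,
\[
\varphi(h\cdot c)=c\,\varphi(h\cdot1)=\varphi(\varepsilon(h)c).
\]
Hence $c\in D^H$.
\end{proof}

\begin{prp}\label{PRP.necessary}
If $H$ acts inner faithfully on a centrally finite division algebra $D$, then $H$ is group-theoretical.
\end{prp}

\begin{proof}
Take $K$ as in Lemma~\ref{LEM.finite} and let $\Omega$ be its algebraic closure. The action is $K$-linear, and $D\tsr_K\Omega$ is semisimple because the characteristic is zero. By Lemma~\ref{LEM.rigid}, we may identify $D\tsr_K\Omega$ with $A\tsr\Omega$ for a semisimple module algebra $A$. The algebras $A$ and $D$ have the same annihilator in $H$, so the action on $A$ is inner faithful.

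Let $\cG$ be the algebraic group $\Aut_H(A)$. An element $s\in\mathrm{Gal}(\Omega/K)$ acts on $D\tsr_K\Omega$ as $c_s\circ(\mathrm{id}_A\tsr s)$ for some $c_s\in\cG(\Omega)$. By density of $k$-points, $c_s$ fixes $A^\cG$. Thus $A^\cG$ lies in the Galois invariants, which are $D$. A finite-dimensional $k$-subalgebra of a division algebra equals $k$. Now apply Proposition~\ref{PRP.ergodic}.
\end{proof}

\subsection{Generic forms}

For the converse we need a criterion for a twisted form to be a division algebra. It is a version of Merkurjev's computation of generic indices \cite{Me,KM}, and we prove it directly.

\begin{nta}\label{NTA.generic}
Let $A$ be a semisimple module algebra such that $\cG=\Aut_H(A)$ permutes its simple factors transitively. Fix a factor $\End(V)$, with stabilizer $\cS\subset\cG$, and put
\[
\wtl\cS=\{(s,u)\in\cS\times\GL(V): s|_{\End(V)}=\Ad u\}.
\]
A rational representation of $\wtl\cS$ has \define{weight one} if $(1,c)$ acts as $c$ for all $c\in k^\times$. For example, $V$ has weight one.
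\end{nta}

\begin{lem}\label{LEM.generic}
Suppose that $\dim V$ divides the dimension of every finite-dimensional weight one representation of $\wtl\cS$. Then there are fields $k\subset K\subset L$ and a division $K$-algebra $D$ with a $K$-linear action of $H$ such that $D\tsr_KL\cong A\tsr L$ as module algebras.
\end{lem}

\begin{proof}
Let $\cG$ act on $Y=\End_k(A)$ by left composition. Put
\[
L=k(Y),\qquad K=L^\cG,\qquad D=(A\tsr L)^\cG .
\]
Thus $D$ is the algebra of equivariant rational maps $Y\dashrightarrow A$, and $H$ acts on it. As $a$ runs through a basis of $A$, the equivariant maps $y\mapsto y(a)$ form an $L$-basis of $A\tsr L$. Hence $D\tsr_KL=A\tsr L$.

Let $I$ be a nonzero right ideal of $D$. The right ideal $I\tsr_KL$ is $\cG$-stable, so its component in $\End(V)\tsr L$ is nonzero. This component consists of the operators with image in a nonzero $L$-subspace $V'\subset V\tsr L$, and $V'$ is stable under the diagonal action of $\wtl\cS$. The $k[Y]$-module $N=V'\cap(V\tsr k[Y])$ is finitely generated of rank $\dim_LV'$. Taking a finite free resolution at the origin gives
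\[
\dim_LV'=\sum_i(-1)^i\dim_k\operatorname{Tor}_i^{k[Y]}(N,k).
\]
The Koszul complex shows that each Tor group is a weight one representation. Therefore $\dim V$ divides $\dim_LV'$, and $V'=V\tsr L$. Transitivity on the simple factors now gives $I=D$. So $D$ is a division algebra.
\end{proof}

\subsection{Actions of group-theoretical Hopf algebras}

In this subsection $H$ is group-theoretical, $C$ is as in Remark~\ref{RMK.gt}, and $\Gamma=\Aut_H(C)$. We construct an algebra that satisfies the hypothesis of Lemma~\ref{LEM.generic}.

By Lemma~\ref{LEM.Galois}, $C^\Gamma=k$ and $|\Gamma|=\dim C$. So $\Gamma$ is transitive on the simple factors of $C$. Fix a factor $\End(V_0)$ and put $r=\dim V_0$. Its stabilizer $\Gamma_0$ has order $r^2$, and $\End(V_0)^{\Gamma_0}=k$. Thus $V_0$ is an irreducible projective representation of $\Gamma_0$. If $\alpha$ is its multiplier, the twisted group algebra $k_\alpha\Gamma_0$ is $\End(V_0)$. We conclude that
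\begin{equation}\label{EQ.alpha}
\text{$r$ divides the dimension of every $\alpha$-projective representation of $\Gamma_0$.}
\end{equation}

\begin{cns}
Let $W_x$, $x\in X$, represent the simple right $C$-modules, with $W_o=C$. Put $W=\bigoplus W_x$. Let $B$ be the algebra of all right $C$-linear endomorphisms of $W$, not necessarily $H$-linear, with the adjoint action of $H$. It is a semisimple module algebra. Its invariants are spanned by the projections $e_x$ onto the $W_x$, and
\[
e_oBe_o=C,\qquad Be_o=W.
\]
Since $W$ contains $C$ as a summand, the simple factors of $B$ correspond to those of $C$.
\end{cns}

\begin{lem}\label{LEM.B}
The algebra $B$ has the following properties.
\begin{enumerate}
\item $H$ acts faithfully on $B$.
\item $\Aut_H(B)$ is transitive on the $e_x$.
\item Let $E\subset\Aut_H(B)$ be the stabilizer of $e_o$. Restriction to $e_oBe_o$ gives an exact sequence
\[
1\to T\to E\to\Gamma\to1,\qquad T=\{t\in(k^\times)^X:t_o=1\},
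\]
where $T\subset(B^H)^\times$ acts by conjugation.
\end{enumerate}
\end{lem}

\begin{proof}
Any $U\in\Rep H$ embeds in the right module $U\tsr C$, which is a sum of copies of the $W_x$. So $W=Be_o$ contains every simple $H$-module, proving (1).

An invertible bimodule $N$ permutes the simple right modules by tensor product. A choice of isomorphisms for these simple modules gives $W\tsr_CN\cong W$. Then $f\mapsto f\tsr\mathrm{id}_N$ defines an element of $\Aut_H(B)$ that induces the same permutation of $X$. The bimodule $C\tsr W_x$ is a sum of invertible bimodules. Each of them is simple as a right module, and $W_x$ is a right submodule of the sum. Hence $W_x\cong W_o\tsr_CN$ for some invertible $N$, which proves (2).

Take $N=C_\gamma$ and use $\gamma^{-1}:C_\gamma\to C$ as the isomorphism on the summand indexed by $o$. The resulting element of $E$ restricts to $\gamma^{-1}$, so $E\to\Gamma$ is onto. An element of the kernel acts on $Be_o=W$ as a right module automorphism that is the identity on $W_o$, hence as some $t\in T$. Since $B$ acts faithfully on $W$, that element is $\Ad t$.
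\end{proof}

\begin{prp}\label{PRP.divisible}
Put $n=r^2|X|$, $m=n^2$ and $A=M_m(k)\tsr B$, with $H$ acting on the second factor. Then $A$ satisfies the hypotheses of Notation~\ref{NTA.generic} and Lemma~\ref{LEM.generic}.
\end{prp}

\begin{proof}
The group $\cG$ permutes the primitive central idempotents $\pi_x=1\tsr e_x$ of $A^H=M_m(k)^X$. By Lemma~\ref{LEM.B}, it is transitive on them, and the stabilizer of $\pi_o$ is transitive on the simple factors of $A$. Let $\End(V)$ be the factor corresponding to $\End(V_0)$. Its stabilizer $\cS$ is then transitive on $X$. Since $\pi_oV=k^m\tsr V_0$,
\[
\dim V=mr|X|.
\]

There is a homomorphism $\GL_m^X=(A^H)^\times\to\wtl\cS$ given by $g\mapsto(\Ad g,g|_V)$. Conjugation by $(s,u)$ takes the image of $g$ to the image of $s(g)$. Let $U$ be a finite-dimensional weight one representation. Under the center $(k^\times)^X$ of $\GL_m^X$, it decomposes as
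\[
U=\bigoplus_\lambda U_\lambda,\qquad \lambda\in\Z^X,\quad\sum_x\lambda_x=1 .
\]
If the scalar $c\in\GL_m$ acts on a rational representation as $c^j$, taking determinants shows that $m/\gcd(m,j)$ divides its dimension. Irreducible representations of $\GL_m^X$ are tensor products, so
\begin{equation}\label{EQ.weights}
\prod_{x\in X}\frac{m}{\gcd(m,\lambda_x)}\quad\text{divides}\quad\dim U_\lambda .
\end{equation}

We check divisibility one prime at a time, writing $a_p$ for the $p$-part of an integer $a$. Only primes $p\mid n$ matter. Fix one and put $q=n_p$. Then $m_p=q^2$, and $(\dim V)_p$ divides $q^3$.

Every weight has a coordinate prime to $p$. If a second coordinate is not divisible by $q$, then $q^3$ divides $\dim U_\lambda$ by \eqref{EQ.weights}. Such weights can be ignored. Each remaining weight is congruent modulo $q$ to a unique standard basis vector $\delta_x$. Let $U^x$ be the sum of the $U_\lambda$ with $\lambda\equiv\delta_x$. The group $\wtl\cS$ permutes the spaces $U^x$ transitively. It is therefore enough to prove that
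\begin{equation}\label{EQ.goal}
q^2r_p\quad\text{divides}\quad\dim U^o .
\end{equation}

Let $Q$ be a Sylow $p$-subgroup of $\Gamma_0$. Its order divides $q$, so $q$ kills the class in $H^2(Q,T)$ of the extension in Lemma~\ref{LEM.B}(3). As $T$ is divisible, this class comes from the $q$-torsion subgroup $T[q]$. We may thus choose lifts $\theta_\gamma\in E$ of the elements $\gamma\in Q$ such that
\[
\theta_\gamma\theta_{\gamma'}=\Ad(t_{\gamma,\gamma'})\,\theta_{\gamma\gamma'},\qquad t_{\gamma,\gamma'}\in T[q].
\]
The automorphisms $1\tsr\theta_\gamma$ lie in $\cS$. Choose lifts $\wtl\theta_\gamma\in\wtl\cS$. They satisfy
\[
\wtl\theta_\gamma\wtl\theta_{\gamma'}
=\alpha'(\gamma,\gamma')\,t_{\gamma,\gamma'}\,\wtl\theta_{\gamma\gamma'}
\]
for scalars $\alpha'(\gamma,\gamma')$. They preserve $U^o$ and $\pi_oV$, and they commute with the factor $\GL_m$ indexed by $o$.

The group $T[q]$ acts trivially on both $U^o$ and $\pi_oV$. Hence both are projective representations of $Q$ with multiplier $\alpha'$. On $\pi_oV=k^m\tsr V_0$, the operator $\wtl\theta_\gamma$ implements $1\tsr\gamma$. After rescaling the lifts, we therefore have $\alpha'=\alpha|_Q$.

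Decompose $U^o=\bigoplus_jR_j\tsr U_j$, where the $R_j$ are distinct irreducible representations of this factor $\GL_m$. Their central weights are prime to $p$, so $q^2$ divides $\dim R_j$. Each multiplicity space $U_j$ is an $\alpha$-projective representation of $Q$. Inducing it to $\Gamma_0$ and using \eqref{EQ.alpha} shows that $r$ divides $[\Gamma_0:Q]\dim U_j$. Thus $r_p$ divides $\dim U_j$, and \eqref{EQ.goal} follows.
\end{proof}

\subsection{The classification}

\begin{thm}\label{THM.central}
Let $H$ be a semisimple Hopf algebra over an algebraically closed field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item $H$ is group-theoretical.
\item $H$ acts faithfully on a centrally finite division algebra.
\item $H$ acts inner faithfully on a centrally finite division algebra.
\item $H$ acts inner faithfully on a domain satisfying a polynomial identity.
\end{enumerate}
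\end{thm}

\begin{proof}
Assume (1). Proposition~\ref{PRP.divisible} and Lemma~\ref{LEM.generic} give a centrally finite division algebra $D$ that is a form of $M_m(k)\tsr B$. The action on $D$ is faithful by Lemma~\ref{LEM.B}(1), so (2) holds. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate, and (3)$\Rightarrow$(1) is Proposition~\ref{PRP.necessary}.

By Posner's theorem, a domain satisfying a polynomial identity has a classical quotient ring that is a centrally finite division algebra. A Hopf action extends to the classical quotient ring whenever that ring is artinian \cite[Theorem~2.2]{SV}. Hence (4) implies (3).
\end{proof}

\begin{cor}
For every odd prime $p$, there is a semisimple Hopf algebra of dimension $4p^2$ that acts inner faithfully on no centrally finite division algebra and on no domain satisfying a polynomial identity. It does act faithfully on the free field.
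\end{cor}

\begin{proof}
Nikshych \cite{Ni} constructed, for every odd prime $p$, a semisimple Hopf algebra of dimension $4p^2$ that is not group-theoretical. Apply Theorem~\ref{THM.central} and Remark~\ref{RMK.Hopf}.
\end{proof}

\end{document}
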